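\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[corollary]{Definition}
\newtheorem{example}[corollary]{Example}
\newtheorem{remark}[corollary]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lp}{\mathbb{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\Zf}{\mathsf{Z}}
\newcommand{\Bf}{\mathsf{B}}
\newcommand{\ZB}{\mathsf{ZB}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dgr}{d_{\mathsf{GrPD}}}
\newcommand{\dstr}{d_{\mathsf{str}}}
\newcommand{\dfil}{d_{\mathsf{Fil}}}
\newcommand{\dfnc}{d_{\mathsf{Fnc}}}
\newcommand{\Go}{\mathring{\Gamma}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dis}{dis}
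\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\im}{im}

\title{Grassmannian Persistence Diagrams:\\ Optimal Stability and the Role of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal form of the stability theorem of G\"ulen, M\'emoli and Wan for $1$-parameter Grassmannian persistence diagrams. In every degree, we identify the largest distance that satisfies their stability inequality. We also compute their edit distance exactly. For real filtrations in positive degree it is at most twice the classical edit distance, and this constant is sharp. We then show that the loss of information is unavoidable: if the underlying complex may vary, the largest stable distance that ignores the diagonal is the bottleneck distance in positive degrees, and the interleaving distance between merge trees in degree $0$. Finally, when the diagonal is kept and points are repeated, the diagram in any one positive degree recovers every finite metric space, and such diagrams recover the Gromov--Hausdorff distance.
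\end{abstract}

\tableofcontents

\section{Introduction}

A persistence diagram counts the homological features of a filtration that have a given birth time and death time. The \emph{Grassmannian persistence diagram} $\Gamma_\rho^f$ of a filtration $f$, introduced by G\"ulen, M\'emoli and Wan \cite{GMW,GMWmulti}, replaces each count by a space of $\rho$-cycles. The stability theorem of \cite{GMW} and the accompanying lower bound \cite[Theorems 5 and 8]{GMW} state that two filtrations $f,g$ of a finite simplicial complex $K$ satisfy
\begin{equation}\label{eq:source}
\dfnc(D_\rho^f,D_\rho^g)\ \le\ \dgr(\Gamma_\rho^f,\Gamma_\rho^g)\ \le\ \dfil(f,g).
\end{equation}
Here $D_\rho^f$ is the classical barcode, and all three terms are edit distances. The same paper shows that the degree-$0$ diagram is equivalent to the treegram, and therefore recovers finite ultrametric spaces.

These results leave two questions open. How much of the information in the subspaces does the middle term of \eqref{eq:source} measure? And what is the largest distance that could take its place? We answer both.

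The answer to the second question is a \emph{strict} edit distance $\dstr$, in which subspaces on the diagonal may be moved but not deleted. The diagram $\Gamma_\rho^f$ is equivalent to a canonical filtration $\hat f$ of $K$, which extends the treegram to all degrees, and
\[
\dgr(\Gamma_\rho^f,\Gamma_\rho^g)\ \le\ \dstr(\Gamma_\rho^f,\Gamma_\rho^g)\ =\ \dfil(\hat f,\hat g)\ \le\ \dfil(f,g).
\]
No larger distance between the diagrams is bounded by $\dfil$.

The answer to the first question is an exact formula for $\dgr$. For real filtrations and $\rho\ge1$, it yields an upper bound that involves only the barcodes:
\[
\dgr(\Gamma_\rho^f,\Gamma_\rho^g)\ \le\ 2\,\dfnc(D_\rho^f,D_\rho^g)\ \le\ 4\,d_B(D_\rho^f,D_\rho^g).
\]
Here $d_B$ is the bottleneck distance, and both constants are sharp. Thus in positive degrees $\dgr$ separates exactly the same filtrations as the barcode does, whereas $\dstr$ separates any two distinct Grassmannian diagrams. We show that the same loss affects every stable distance that ignores the diagonal and is defined for all complexes at once.

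\subsection{Contributions and Organization of the Paper}

Section~\ref{sec:prelim} fixes the definitions and proves two lemmas about paths.
\begin{itemize}
\item In Section~\ref{sec:strict}, we construct treegrams in every degree and prove the optimal stability theorem (Theorem~\ref{thm:optimal}).
\item In Section~\ref{sec:exact}, we compute the edit distance of \cite{GMW} (Theorems~\ref{thm:exact} and~\ref{thm:plans}). The sharp comparison with classical distances is Corollary~\ref{cor:compare}.
\item In Section~\ref{sec:blind}, we find the largest stable distance between the off-diagonal parts of the diagrams (Theorem~\ref{thm:blind}). In degree $0$, this requires showing that the off-diagonal part determines the merge tree.
\item In Section~\ref{sec:metric}, we extend the reconstruction of ultrametric spaces to all finite metric spaces, and obtain a formula for the Gromov--Hausdorff distance (Theorem~\ref{thm:gh}). The points must be repeated, as Example~\ref{ex:trees} shows.
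\end{itemize}
Higher-degree treegrams, merge trees and the comparison of different vertex sets are all raised as questions in \cite[Section 6]{GMW}. Section~\ref{sec:disc} lists what remains open. The appendices contain the longer constructions for Section~\ref{sec:blind}.

\subsection{Related work}

\paragraph{Edit Distances.} McCleary and Patel \cite{MP} introduced edit distances between filtrations and between diagrams. They proved that the latter is equivalent to $d_B$ up to a factor of $2$, and Theorem~\ref{thm:plans} refines this to a formula. Our Lemma~\ref{lem:interp} is their interpolation argument. Kim and Seong \cite{KS} express the interleaving distance between persistence modules as an edit distance built from Galois connections. A diagonal-sensitive edit distance for Grassmannian diagrams over arbitrary finite posets appears in \cite{GMWmulti}. The distance $\dstr$ is its counterpart for paths through linear posets; our contribution is its optimality and its evaluation.

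\paragraph{Universal Distances.} Lesnick \cite{Les} proved that the interleaving distance is the largest stable distance between persistence modules over a prime field. The analogous result for merge trees is in \cite{CCLL,BBF}; see also \cite{MBW,GMO}. These theorems concern distances that depend only on the module or the tree. In Theorem~\ref{thm:blind} the distance may also depend on the cycle representatives, and the new step is to show that stability removes this dependence.

\paragraph{Ultrametrics and Ephemeral Features.} On $(\rho+1)$-simplices, $\hat f$ is the subdominant matroid ultrametric of Ardila \cite{Ard} for the matroid of the boundary map. Diagonal points were studied by Usher and Zhang \cite{UZ} and by M\'emoli and Zhou \cite{MZ}. The idea of comparing different vertex sets by pulling back to a common set comes from \cite{Mem,MZ}. In \cite{MZ} it gives lower bounds for the Gromov--Hausdorff distance, which can be strict.

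\section{Preliminaries}\label{sec:prelim}

In this section, we restate the framework of \cite{GMW} in the form that we will use.

\subsection{Three Edit Distances}

\paragraph{Posets.} A poset $\lp$ is always finite, nonempty and linearly ordered, with least element $\bot$. It carries a metric with $d(p,q),d(q,r)\le d(p,r)$ for $p\le q\le r$.\footnote{Infinite distances, which \cite{GMW} allows, change nothing below under the convention $|\infty-\infty|=0$.} We call $\lp$ \emph{real} if $0\in\lp\subset[0,\infty)$ and the metric is Euclidean. Up to translation, this covers all finite subsets of $\R$. Objects indexed by real posets are also called real.

A map $\varphi:\lp\to\lp'$ is a left adjoint precisely when it preserves the order and $\bot$. We put $\varphi(\infty)=\infty$. The distortion of $\varphi$ is $\max_{p,q}|d(p,q)-d(\varphi p,\varphi q)|$. A \emph{segment} is a pair $(b,d)$ with $b\in\lp$ and $b\le d\in\lp\cup\{\infty\}$. Segments carry the product order. A segment is \emph{diagonal} if $b=d$, and is a \emph{bar} otherwise.

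Each morphism below has an underlying left adjoint, whose distortion is its \emph{cost}. A \emph{path} is a finite zigzag of morphisms. The \emph{edit distance} between two objects is the infimum of the total costs of the paths that join them.

\paragraph{Filtrations.} We describe a filtration of a finite complex $K$ by its entry times. This is a function $f:K\to\lp$ that is monotone under inclusion of simplices. We write $K_t=\{f\le t\}$, which may be empty. A morphism $f\to g$ is a left adjoint $\varphi$ with $g=\varphi\circ f$. The edit distance is $\dfil$.

\paragraph{Barcodes.} A barcode $D$ is a finite multiset of bars, and $|D|$ is their number. A morphism $D\to D'$ is a left adjoint $\varphi$ such that $D'$ consists of the images of the bars of $D$, after discarding those that \emph{collapse} to the diagonal. The edit distance is $\dfnc$. The category in \cite{GMW} also allows diagonal multiplicities, but its morphisms ignore them, so the distance is the same.

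\paragraph{Grassmannian Diagrams.} Let $V$ be a finite-dimensional real inner product space. A \emph{diagram} $\M$ in $V$ assigns a subspace $\M(I)\subseteq V$ to each segment, in such a way that $\sum_I\M(I)$ is a direct sum. Its barcode $D(\M)$ contains each bar $I$ with multiplicity $\dim\M(I)$. Two diagrams are \emph{M\"obius equivalent}, written $\M\simeq\Nn$, if they have the same lower sums $\sum_{I\le J}\M(I)$. Taking dimensions and applying M\"obius inversion shows that they then have the same barcode.

A morphism $\M\to\Nn$ consists of a left adjoint $\varphi$ and a diagram $\zeta$ supported on the diagonal. The values of $\Nn$ and $\zeta$ must together form a direct sum, and
\[
\varphi_\sharp\M\simeq\Nn+\zeta,\qquad\text{where}\quad(\varphi_\sharp\M)(J)=\sum_{\varphi(I)=J}\M(I).
\]
The edit distance is $\dgr$. Note that $\varphi$ is then also a morphism $D(\M)\to D(\Nn)$.

\subsection{Flags and Strict Morphisms}

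The \emph{flags} of $\M$ are $\Zf_\M(t)=\sum_{b\le t}\M(b,d)$ and $\Bf_\M(t)=\sum_{d\le t}\M(b,d)$ for $t\in\lp$. They are encoded by the birth and death times of vectors,
\[
\beta_\M(v)=\min\{t:v\in\Zf_\M(t)\},\qquad\delta_\M(v)=\min\{t:v\in\Bf_\M(t)\},
\]
where $\min\emptyset=\infty$. By directness, the lower sum of $\M$ at $(b,d)$ is $\Zf_\M(b)\cap\Bf_\M(d)$ if $d<\infty$, and $\Zf_\M(b)$ if $d=\infty$. Hence two diagrams are M\"obius equivalent if and only if they have the same flags.

We use the standard fact that two finite chains of subspaces have a common \emph{adapted} basis, meaning that each of the subspaces is spanned by part of the basis. In particular, any two flags with $\Bf(t)\subseteq\Zf(t)$ are the flags of some diagram.

\begin{definition}[Strict edit distance]
A morphism of diagrams is \emph{strict} if $\zeta=0$. The edit distance defined by strict morphisms is denoted $\dstr$.
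\end{definition}

The birth and death times of $\varphi_\sharp\M$ are $\varphi\circ\beta_\M$ and $\varphi\circ\delta_\M$. Therefore
\begin{equation}\label{eq:strict}
\varphi\text{ is a strict morphism }\M\to\Nn\iff\beta_\Nn=\varphi\circ\beta_\M\ \text{ and }\ \delta_\Nn=\varphi\circ\delta_\M.
\end{equation}

\paragraph{The Diagram of a Filtration.} Give the real chain space $V=C_\rho(K)$ the inner product in which the oriented simplices are orthonormal. Write $A\ominus B=A\cap B^\perp$. Put $\ZB(b,d)=Z_\rho(K_b)\cap B_\rho(K_d)$ and $\ZB(b,\infty)=Z_\rho(K_b)$. The degree-$\rho$ Grassmannian persistence diagram of $f$ is
\[
\Gamma_\rho^f(J)=\ZB(J)\ominus\sum_{I<J}\ZB(I).
\]
By \cite[Sections 3.2, 4.1 and 5.1]{GMW}, this is a diagram, its lower sums are the spaces $\ZB(J)$, and its barcode is the usual barcode $D_\rho^f$. So its flags are $Z_\rho(K_t)$ and $B_\rho(K_t)$, and they determine it. Its finite birth and death times are
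\begin{equation}\label{eq:minmax}
\beta_f(z)=\max_{\sigma\in\supp z}f(\sigma),\qquad
\delta_f(y)=\min_{\partial x=y}\ \max_{\tau\in\supp x}f(\tau),
\end{equation}
for $z\in Z_\rho(K)$ and $y\in B_\rho(K)$. An empty maximum is $\bot$.

\subsection{Two Lemmas on Paths}

For a finite set $A\subset\R$, let
\[
\osc A=\max(A\cup\{0\})-\min(A\cup\{0\}).
\]
The oscillation of a function is that of its set of values. Given a zigzag of left adjoints between $\lp_0,\dots,\lp_m$, a \emph{track} is a sequence $p_j\in\lp_j$ such that each map sends the term in its domain to the term in its codomain. The \emph{signed distance} from $p$ to $q$ is $d(p,q)$ if $p\le q$, and $-d(p,q)$ otherwise.

\begin{lemma}[Tracking]\label{lem:track}
Along a zigzag of total distortion $c$, the signed distance between two tracks changes by at most $c$. If $\lp_0$ and $\lp_m$ are real, then the displacements $p_m-p_0$ of all tracks have oscillation at most $c$.
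\end{lemma}

\begin{proof}
An order-preserving map does not reverse the sign of a signed distance, so it changes it by at most its distortion. For real endpoints this gives $|(q_m-q_0)-(p_m-p_0)|\le c$. The least elements form a track with displacement $0$.
\end{proof}

\begin{lemma}[Interpolation, cf.~\cite{MP}]\label{lem:interp}
Let $p_0\equiv0,p_1,\dots,p_k:[a,a']\to[0,\infty)$ be affine functions with slopes $v_i$, and let $\lp_s=\{p_i(s)\}_i$. There are $a=s_0<\dots<s_m=a'$ and a zigzag of left adjoints between the $\lp_{s_j}$, of total distortion at most $(a'-a)\osc\{v_i\}$, for which every $(p_i(s_j))_j$ is a track.
\end{lemma}

\begin{proof}
Cut $[a,a']$ at the finitely many points where two distinct functions agree. Let $\mu$ be the midpoint of one piece and $e$ either of its endpoints. Then $p_i(\mu)\le p_l(\mu)$ implies $p_i(e)\le p_l(e)$. So $p_i(\mu)\mapsto p_i(e)$ is a well-defined left adjoint, with distortion at most $|e-\mu|\osc\{v_i\}$.
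\end{proof}

An inclusion of real posets is a left adjoint of distortion $0$. Hence unused points of a real poset may be added or removed at no cost, and we identify objects that differ only in this way. The entry times of each simplex form a track along a path of filtrations, and $(1-s)f+sg$ is a filtration for $0\le s\le1$. The two lemmas therefore give
\begin{equation}\label{eq:fil}
\dfil(f,g)=\osc(g-f)\qquad\text{for real filtrations }f,g\text{ of }K.
\end{equation}

\section{Optimal Stability}\label{sec:strict}

In this section, we show that $\dstr$ is the largest distance satisfying the stability inequality in \eqref{eq:source}. The proof turns paths of diagrams back into paths of filtrations. We fix $K$ and $\rho\ge0$.

\subsection{Treegrams in Every Degree}

A diagram $\M$ in $C_\rho(K)$ has \emph{type $K$} if $\beta_\M$ is finite exactly on $Z_\rho(K)$ and $\delta_\M$ is finite exactly on $B_\rho(K)$. By \eqref{eq:strict}, this property is preserved along strict paths.

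\begin{definition}[Degree-$\rho$ treegram]\label{def:tree}
For $\M$ of type $K$, define $\T(\M):K\to\lp$ by
\[
\T(\M)(\sigma)=\begin{cases}
\min\{\beta_\M(z):z\in Z_\rho(K),\ \sigma\in\supp z\}&\text{if $\sigma$ is in the support of a $\rho$-cycle},\\
\max\{\delta_\M(\partial\tau):\tau\subseteq\sigma,\ \dim\tau=\rho+1\}&\text{if }\dim\sigma>\rho,\\
\bot&\text{otherwise}.
\end{cases}
\]
The \emph{degree-$\rho$ treegram} of a filtration $f$ is $\hat f=\T(\Gamma_\rho^f)$.
\end{definition}

Thus $\hat f$ records when each $\rho$-simplex first lies in a cycle, and when the boundary of each $(\rho+1)$-simplex first bounds. For $\rho=0$ these are the entry times of vertices and the times at which the ends of each edge become connected, which describe the usual treegram.

\begin{proposition}\label{prop:tree}
\leavevmode
\begin{enumerate}
\item[(a)] $\T(\M)$ is a filtration. A strict morphism $\varphi:\M\to\Nn$ between diagrams of type $K$ is also a morphism $\T(\M)\to\T(\Nn)$.
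\item[(b)] $\Gamma_\rho^{\hat f}=\Gamma_\rho^f$. In particular, $\Gamma_\rho^f$ and $\hat f$ determine each other.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\sigma$ is a $\rho$-face of a $(\rho+1)$-simplex $\tau$, then
\[
\T(\M)(\sigma)\le\beta_\M(\partial\tau)\le\delta_\M(\partial\tau)=\T(\M)(\tau).
\]
The other monotonicity conditions follow at once. The second claim follows from \eqref{eq:strict}, since $\varphi$ preserves minima, maxima and $\bot$.

(b) For a cycle $z$ and $\sigma\in\supp z$, we have $f(\sigma)\le\hat f(\sigma)\le\beta_f(z)$. Taking the maximum over $\sigma$ gives $\beta_{\hat f}=\beta_f$. On $(\rho+1)$-simplices $\hat f\le f$, so $\delta_{\hat f}\le\delta_f$. Conversely, $\hat f(\tau)\le t$ means that $\partial\tau\in B_\rho(K_t)$. So every boundary of $\{\hat f\le t\}$ in degree $\rho$ is a boundary of $K_t$, and $\delta_f\le\delta_{\hat f}$.
\end{proof}

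\subsection{Stability and Universality}

\begin{theorem}[Optimal stability]\label{thm:optimal}
For any two filtrations $f,g$ of $K$ and any $\rho\ge0$,
\[
\dgr(\Gamma_\rho^f,\Gamma_\rho^g)\le\dstr(\Gamma_\rho^f,\Gamma_\rho^g)=\dfil(\hat f,\hat g)\le\dfil(f,g).
\]
If a pseudometric $\Delta$ on the degree-$\rho$ diagrams of filtrations of $K$ satisfies $\Delta(\Gamma_\rho^f,\Gamma_\rho^g)\le\dfil(f,g)$ for all $f,g$, then $\Delta\le\dstr$. For real filtrations, $\dstr(\Gamma_\rho^f,\Gamma_\rho^g)=\osc(\hat g-\hat f)$, and this vanishes only if $\Gamma_\rho^f=\Gamma_\rho^g$.
\end{theorem}

\begin{proof}
The first inequality holds because strict paths are paths. By \eqref{eq:minmax} and \eqref{eq:strict}, a morphism of filtrations is a strict morphism between their diagrams. Hence $\dstr(\Gamma_\rho^f,\Gamma_\rho^g)\le\dfil(f,g)$. Applying this to $\hat f,\hat g$ and using Proposition~\ref{prop:tree}(b) gives $\dstr(\Gamma_\rho^f,\Gamma_\rho^g)\le\dfil(\hat f,\hat g)$. By Proposition~\ref{prop:tree}(a), $\T$ sends a strict path to a path of filtrations with the same cost, so equality holds.

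For $\Delta$ as in the statement, $\Delta(\Gamma_\rho^f,\Gamma_\rho^g)=\Delta(\Gamma_\rho^{\hat f},\Gamma_\rho^{\hat g})\le\dfil(\hat f,\hat g)$. The last assertion follows from \eqref{eq:fil} and Proposition~\ref{prop:tree}(b).
\end{proof}

There is also a formula for diagrams that need not come from filtrations. Call real diagrams $\M,\Nn$ \emph{commensurable} if $\beta_\M,\beta_\Nn$ are finite on the same subspace $Z$, and $\delta_\M,\delta_\Nn$ are finite on the same subspace $B$. In that case, let
\[
A(\M,\Nn)=\{\beta_\Nn(v)-\beta_\M(v):v\in Z\}\cup\{\delta_\Nn(v)-\delta_\M(v):v\in B\}.
\]
The proof below interpolates in a common adapted basis, as one does for non-Archimedean norms \cite{GI}.

\begin{proposition}\label{prop:flags}
For real diagrams, $\dstr(\M,\Nn)=\osc A(\M,\Nn)$ if they are commensurable, and $\dstr(\M,\Nn)=\infty$ otherwise.
\end{proposition}

\begin{proof}
By \eqref{eq:strict}, a strict path preserves $Z$ and $B$, and the finite birth and death times of each vector form tracks. Lemma~\ref{lem:track} gives the lower bound.

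For the upper bound, choose a basis $(x_i)$ of $Z$ adapted to $\Zf_\M$ and $\Zf_\Nn$, and a basis $(y_j)$ of $B$ adapted to $\Bf_\M$ and $\Bf_\Nn$. For $0\le s\le1$, put
\[
b_i(s)=(1-s)\beta_\M(x_i)+s\beta_\Nn(x_i),\qquad d_j(s)=(1-s)\delta_\M(y_j)+s\delta_\Nn(y_j).
\]
Let $\Zf_s(t)=\spn\{x_i:b_i(s)\le t\}$ and $\Bf_s(t)=\spn\{y_j:d_j(s)\le t\}$. If $x_i$ occurs in the expansion of $y_j$, then $\beta_\M(x_i)\le\beta_\M(y_j)\le\delta_\M(y_j)$, and the same holds for $\Nn$. Hence $b_i(s)\le d_j(s)$. It follows that $\Bf_s(t)\subseteq\Zf_s(t)$, so these are the flags of a diagram. Apply Lemma~\ref{lem:interp} to the functions $b_i,d_j$. By \eqref{eq:strict}, the result is a strict path from $\M$ to $\Nn$, and its cost is at most $\osc A(\M,\Nn)$.
\end{proof}

\section{The Edit Distance Between Grassmannian Diagrams}\label{sec:exact}

In this section, we compute $\dgr$. We first express it through $\dstr$ and a quantity that depends only on barcodes, and then evaluate that quantity.

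\subsection{Reduction to Barcodes}

\begin{definition}
For barcodes with $|D|,|D'|\le n$, let $w_n(D,D')$ be the infimum of the costs of the paths from $D$ to $D'$ in which every term has at most $n$ bars and some term, possibly an endpoint, has fewer than $n$.
\end{definition}

\begin{theorem}[Exact value]\label{thm:exact}
Let $n=\dim V$. Any two diagrams $\M,\Nn$ in $V$ satisfy
\[
\dgr(\M,\Nn)=\min\bigl\{\dstr(\M,\Nn),\ w_n(D(\M),D(\Nn))\bigr\}.
\]
If one of the two barcodes has fewer than $n$ bars, then $\dgr(\M,\Nn)=w_n(D(\M),D(\Nn))$.
\end{theorem}

A \emph{frame} of a barcode assigns linearly independent vectors of $V$ to its bars. Taking spans, a frame defines a diagram that vanishes on the diagonal. The next lemma says that one spare dimension suffices to change all the vectors at no cost.

\begin{lemma}[Replacement]\label{lem:replace}
If $|D|<n$, then the diagrams defined by any two frames of $D$ are joined by a path of cost $0$.
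\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_k)$ be a frame, with diagram $\M$, and let $y$ lie outside its span. Let $\M'$ be obtained by replacing $x_i$ with $y$. Let $\zeta$ have the value $\spn\{y-x_i\}$ at $(\bot,\bot)$ and vanish elsewhere. The vector $y-x_i$ is independent of each of the two frames. Since $(\bot,\bot)$ lies below every segment, $\M+\zeta\simeq\M'+\zeta$. Therefore $(\mathrm{id},\zeta)$ defines both morphisms in
\[
\M\longleftarrow\M+\zeta\longrightarrow\M'.
\]
So any one vector may be replaced, at no cost, by any vector outside the current span.

Let $(y_1,\dots,y_k)$ be another frame, and suppose that we have arranged $x_j=y_j$ for $j<i$. If $y_i$ is outside the current span, replace $x_i$ by $y_i$. Otherwise write $y_i=\sum_ja_jx_j$. Since $y_1,\dots,y_i$ are independent, $a_j\ne0$ for some $j\ge i$. Replace this $x_j$ by a vector outside the span, which exists because $k<n$. Now $y_i$ is outside the new span, and we can put it in position $i$. Induction on $i$ finishes the proof.
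\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A path from $\M$ to $\Nn$ gives a path of barcodes with the same cost, each with at most $n$ bars. If some term has fewer than $n$ bars, the cost is at least $w_n$. Otherwise, the target of every morphism spans $V$. This forces $\zeta=0$, so the path is strict. This proves the lower bounds in both assertions.

Since $\dgr\le\dstr$, it remains to prove $\dgr\le w_n$. Take a path of barcodes $D_0,\dots,D_m$ from $D(\M)$ to $D(\Nn)$, with all $|D_j|\le n$ and some $|D_k|<n$. We may delete the diagonal parts of $\M$ and $\Nn$ at no cost, by taking them as $\zeta$. Then $\M$ and $\Nn$ are given by frames.

Let $E,E'$ be adjacent terms, and suppose that $E$ has a frame. We choose a frame of $E'$ as follows.
\begin{itemize}
\item If the morphism is $E\to E'$, each bar that does not collapse passes its vector to its image.
\item If the morphism is $E'\to E$, each bar that does not collapse receives the vector of its image. We extend this to a frame of $E'$, which is possible because $|E'|\le n$.
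\end{itemize}
In both cases, define $\zeta$ by placing the vectors of the collapsed bars at their images. This gives a morphism of diagrams with the same cost. We can therefore lift the path from $\M$ to $D_k$, and from $\Nn$ back to $D_k$. Lemma~\ref{lem:replace} joins the two resulting frames of $D_k$ at no cost.
\end{proof}

\subsection{A Matching Formula}

Let $D,D'$ be real barcodes with at most $n$ bars each. Pad each to exactly $n$ entries with a symbol $\emptyset$. Put $\len(b,d)=d-b$ and $\len\emptyset=0$.

\begin{definition}[Plans]
An \emph{$n$-plan} arranges the entries of the two padded barcodes into pairs $(I_i,I_i')$, $1\le i\le n$, and marks at least one pair as \emph{recycled}. A recycled pair may not contain an unbounded bar. Every other pair must consist of two bounded bars or of two unbounded bars.

Let $S$ be the set of displacements $b_i'-b_i$ and $d_i'-d_i$ of the finite endpoints in the pairs that are not recycled. The \emph{cost} of the plan is
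\[
\max\Bigl\{\osc S,\ \max_{i\text{ recycled}}\bigl(\len I_i+\len I_i'\bigr)\Bigr\}.
\]
\end{definition}

\begin{theorem}\label{thm:plans}
For real barcodes, $w_n(D,D')$ is the least cost of an $n$-plan. It is $\infty$ if there is no plan.
\end{theorem}

The intermediate posets in a path are not assumed to be real. To follow bars along a path, we choose for each morphism a bijection, compatible with the left adjoint, between the uncollapsed bars of its source and the bars of its target. These bijections link the bars into maximal chains, which we call \emph{strands}. Any union of strands is again a path with the same cost.

\begin{proof}
\emph{From paths to plans.} Let $D_0,\dots,D_m$ be a path of cost $c$ as in the definition of $w_n$. Each strand occupies an interval of indices, and at most $n$ strands contain any given index. Taking the strands in order of their first index, we can place them in $n$ slots so that the strands in each slot are disjoint. Let $I_i$ and $I_i'$ be the contents of slot $i$ at the indices $0$ and $m$. Mark the pair as recycled unless the slot holds a single strand running from $0$ to $m$. Some term has fewer than $n$ bars, so some pair is recycled.

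In a pair that is not recycled, the finite endpoints lie on tracks. Hence $\osc S\le c$ by Lemma~\ref{lem:track}.

Consider a recycled pair. If $I_i\ne\emptyset$, its strand ends at some $j<m$. The next morphism must then point $D_j\to D_{j+1}$ and collapse the bar. So $I_i$ is bounded, and by Lemma~\ref{lem:track} its length is at most the cost of the path from $D_0$ to $D_{j+1}$. Similarly, if $I_i'\ne\emptyset$, its strand begins at some $j'>0$, and the preceding morphism points $D_{j'}\to D_{j'-1}$. Then $I_i'$ is bounded, with length at most the cost of the path from $D_{j'-1}$ to $D_m$.

If both bars are present, then $j<j'$. The directions of the two morphisms exclude $j'=j+1$. So the two subpaths share no morphism, and $\len I_i+\len I_i'\le c$.

\emph{From plans to paths.} Take a plan of cost $\varepsilon$. If $\varepsilon=0$, then $D=D'$ has fewer than $n$ bars, and $w_n=0$. Otherwise choose $\alpha$ with $S\cup\{0\}\subset[\alpha,\alpha+\varepsilon]$. We move the bars as $s$ runs through $[0,1]$.
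\begin{itemize}
\item In a pair that is not recycled, the finite endpoints move linearly from $I_i$ to $I_i'$.
\item In a recycled pair, the birth of $I_i$ moves with velocity $\alpha+\varepsilon$ and its death with velocity $\alpha$. The bar collapses at $s=\len I_i/\varepsilon$ and is removed. Starting at $s=1-\len I_i'/\varepsilon$, a new bar grows out of the diagonal with the two velocities exchanged, and reaches $I_i'$ at $s=1$. An entry $\emptyset$ contributes no bar.
\end{itemize}
The shrinking and growing bars stay inside $I_i$ and $I_i'$, so all endpoints are nonnegative. Since $\len I_i+\len I_i'\le\varepsilon$, each pair contributes at most one bar at any time, and a recycled pair contributes none at some time. Apply Lemma~\ref{lem:interp} between consecutive times at which a bar appears or disappears. All velocities lie in $[\alpha,\alpha+\varepsilon]$, so the resulting path has cost at most $\varepsilon$.
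\end{proof}

\subsection{Comparison with Classical Distances}

\begin{corollary}\label{cor:compare}
Let $\M,\Nn$ be diagrams in $V$ with barcodes $D,D'$, and suppose that $\min(|D|,|D'|)<n=\dim V$. Then
\[
\dfnc(D,D')\le\dgr(\M,\Nn)\le3\,\dfnc(D,D').
\]
The first inequality is an equality if $|D|+|D'|\le n$. If the diagrams are real, then
\[
\dgr(\M,\Nn)\le2\,\dfnc(D,D')\le4\,d_B(D,D').
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:exact}, $\dgr=w_n\ge\dfnc$. Take a path from $D$ to $D'$ of cost $c$. Keeping only the strands that meet $D$ or $D'$ leaves at most $|D|+|D'|$ bars in every term. So $w_n=\dfnc$ when $|D|+|D'|\le n$.

In general, traverse the path three times: forward with the strands that meet $D$, backward with those that meet both ends, and forward with those that meet $D'$. This is a path from $D$ to $D'$ of cost $3c$, with at most $n$ bars in every term.

Now let the diagrams be real. Choose $N>|D|+|D'|$, so that $\dfnc=w_N$, and take an optimal $N$-plan. It has at most $\min(|D|,|D'|)<n$ pairs that are not recycled. Keep these, and distribute the remaining bars among the remaining pairs of an $n$-plan, all of them recycled. Each of these bars has length at most $w_N$, so $w_n\le2w_N$. Finally, a bottleneck matching gives an $N$-plan of at most twice its cost, by pairing each unmatched bar with $\emptyset$.
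\end{proof}

The hypothesis holds for all filtrations of $K$ when $1\le\rho\le\dim K$, because $|D_\rho^f|\le\dim Z_\rho(K)<\dim C_\rho(K)$. In degree $0$, the diagram spans $C_0(K)$, and its value at $(t,t)$ is nonzero exactly when some vertex entering at $t$ is not isolated in $K_t$. So the hypothesis holds unless, in both filtrations, every vertex enters as an isolated point.

\begin{example}[Sharpness]
Let $K$ be the $2$-skeleton of the simplex on five vertices, and let $\rho=1$, so that $n=10$. Let $f$ take the values $0,1,2$ on vertices, edges and triangles. Let $g$ take the values $0,a,a+1$, where $a\ge4$. The barcodes consist of six copies of $(1,2)$ and six copies of $(a,a+1)$. A pair that is not recycled costs at least $3$. If all ten pairs are recycled, one of them contains two bars. Hence
\[
d_B=\tfrac12,\qquad\dfnc=1,\qquad\dgr=2,\qquad\dstr=\dfil=a-1.
\]
So the constants $2$ and $4$ are sharp, and $\dstr/\dgr$ is unbounded.
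\end{example}

\begin{remark}[Equal barcodes]
Let $f,g$ be real filtrations of $K$ with $D_\rho^f=D_\rho^g$. Under the hypothesis of Corollary~\ref{cor:compare}, $\dgr(\Gamma_\rho^f,\Gamma_\rho^g)=0$, even if the diagrams differ. If instead $\rho=0$ and all vertices enter as isolated points, Theorems~\ref{thm:optimal}--\ref{thm:plans} give
\[
\dgr(\Gamma_0^f,\Gamma_0^g)=\min\{\osc(\hat g-\hat f),\,2\ell\},
\]
where $\ell\in(0,\infty]$ is the length of the shortest bar. In \cite[Appendix D]{GMW}, positivity of the edit distance is inferred from the diagrams being different. For equal barcodes, this inference is valid precisely in the second case.
\end{remark}

\section{Distances That Ignore the Diagonal}\label{sec:blind}

In this section, we show that the loss of information in Corollary~\ref{cor:compare} is not caused by the particular definition of $\dgr$.

Consider all real filtrations of all finite complexes with vertices in $\N$. Their $\rho$-chains lie in one inner product space, which has the $\rho$-simplices on $\N$ as an orthonormal basis. Let $\Go_\rho^f$ be the restriction of $\Gamma_\rho^f$ to bars, viewed as a finitely supported function on $\{0\le b<d\le\infty\}$. By \cite[Theorem 10]{GMW}, this is also the diagram obtained from the kernels of persistent Laplacians. An extended pseudometric $\Delta$ on the set of all $\Go_\rho^f$ is \emph{stable} if
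\[
\Delta(\Go_\rho^f,\Go_\rho^g)\le\|f-g\|_\infty\qquad\text{whenever $f$ and $g$ filter the same complex.}
\]
By \eqref{eq:fil}, using $\dfil$ on the right would change this condition by a factor of at most $2$.

The \emph{merge forest} of $f$ is the functor $t\mapsto\pi_0(K_t)$. It is a merge tree if $K$ is connected. An $\varepsilon$-interleaving of merge forests $P,Q$ consists of natural maps $P_t\to Q_{t+\varepsilon}$ and $Q_t\to P_{t+\varepsilon}$ whose two composites are the structure maps. The interleaving distance is the infimum of such $\varepsilon$.

\begin{theorem}[Universality without the diagonal]\label{thm:blind}
The largest stable pseudometric on the diagrams $\Go_\rho^f$ is
\begin{enumerate}
\item[(a)] the bottleneck distance between the barcodes, if $\rho\ge1$;
\item[(b)] the interleaving distance between the merge forests, if $\rho=0$.
\end{enumerate}
\end{theorem}

We will need four auxiliary results. Call a filtration $h$ of a complex $L$ an \emph{extension} of a filtration $f$ of $K$ if, for every $t$, we have $K_t\subseteq L_t$ and the induced map on $H_\rho$ is an isomorphism. The main step is the following.

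\begin{lemma}\label{lem:zero}
If $\Delta$ is stable and $h$ is an extension of $f$, then $\Delta(\Go_\rho^f,\Go_\rho^h)=0$.
\end{lemma}

\begin{proof}
We first describe $\Gamma_\rho^f(b,d)$ for $b<d$ in homological terms. Write $t^-$ for a time just before $t$, and $\infty^-$ for a time after all entry times. Put $H_t=H_\rho(K_t)$ and $H_\infty=0$, and define
\[
U(b,d)=\ker(H_b\to H_d),\qquad W(b,d)=U(b,d^-)+\bigl(U(b,d)\cap\im(H_{b^-}\to H_b)\bigr).
\]
Let $q:Z_\rho(K_b)\to H_b$ be the quotient map. Then $\ZB(b,d)=q^{-1}U(b,d)$. The space $\ZB(b,d^-)+\ZB(b^-,d)$ contains $\ker q$ and maps onto $W(b,d)$. Therefore
\begin{equation}\label{eq:local}
\Gamma_\rho^f(b,d)=q^{-1}U(b,d)\ominus q^{-1}W(b,d).
\end{equation}
This subspace depends only on $K_b$, the persistence module, and the map $q$.

For $s\ge0$, define a filtration of $L$ by
\[
h_s=\min\{f,\max\{h,s\}\},\qquad\text{with }f=\infty\text{ outside }K.
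\]
Its complex at time $t$ is $K_t$ if $t<s$, and $L_t$ if $t\ge s$. The inclusions identify its persistence module with those of $f$ and $h$. By \eqref{eq:local},
\[
\Go_\rho^{h_s}(b,d)=\begin{cases}\Go_\rho^f(b,d)&\text{if }b<s,\\ \Go_\rho^h(b,d)&\text{if }b\ge s.\end{cases}
\]
Thus $s\mapsto\Go_\rho^{h_s}$ is a step function with finitely many jumps. It equals $\Go_\rho^h$ at $s=0$ and $\Go_\rho^f$ for large $s$. It is also $1$-Lipschitz for $\Delta$, because $\|h_s-h_{s'}\|_\infty\le|s-s'|$. So the values on the two sides of each jump are at distance $0$, and the triangle inequality finishes the proof.
\end{proof}

Call two filtrations \emph{similar} if they have the same degree-$\rho$ barcode when $\rho\ge1$, and isomorphic merge forests when $\rho=0$. The next two lemmas are proved in Appendix~\ref{app:ext}, and the proposition in Appendix~\ref{app:merge}. Lemma~\ref{lem:realize} is known in essence \cite{Les,GMO,CCLL}.

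\begin{lemma}\label{lem:common}
Similar filtrations with disjoint vertex sets have a common extension.
\end{lemma}

\begin{lemma}\label{lem:realize}
Let $\varepsilon$ exceed the distance between $f$ and $g$ named in Theorem~\ref{thm:blind}. Then there are filtrations $f',g'$ of one complex, similar to $f,g$ respectively, with $\|f'-g'\|_\infty\le\varepsilon$.
\end{lemma}

\begin{proposition}\label{prop:merge}
The diagram $\Go_0^f$ determines the merge forest of $f$ up to isomorphism.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
The two distances are well defined on the diagrams, by taking dimensions in (a) and by Proposition~\ref{prop:merge} in (b). The first is stable by the classical stability theorem \cite{CEH}. The second is stable because inclusions of sublevel sets give an interleaving.

Let $\Delta$ be stable. By Lemmas~\ref{lem:zero} and~\ref{lem:common}, it vanishes on the diagrams of similar filtrations with disjoint vertex sets. Passing through a copy that is disjoint from both, we see that it vanishes for any two similar filtrations. With $f',g'$ as in Lemma~\ref{lem:realize}, we obtain
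\[
\Delta(\Go_\rho^f,\Go_\rho^g)=\Delta(\Go_\rho^{f'},\Go_\rho^{g'})\le\varepsilon.\qedhere
\]
\end{proof}

\section{Finite Metric Spaces}\label{sec:metric}

In this section, we return to the full diagrams and apply Section~\ref{sec:strict} to Vietoris--Rips filtrations. For a finite pseudometric space, this filtration is the diameter function on the full simplex. The reconstruction of ultrametric spaces in \cite[Section 5.4]{GMW} does not extend verbatim to metric spaces, even if all degrees are used.

\begin{example}\label{ex:trees}
Given a tree on four points, let its edges have length $1$ and let all other distances be $2$. A path and a star give non-isometric spaces. In both filtrations, the complex is discrete before time $1$, a spanning tree during $[1,2)$, and the full simplex from time $2$ on. The cycle and boundary spaces agree at all times, so the Grassmannian diagrams agree in every degree.
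\end{example}

Repeating the points removes this obstruction. For a finite pseudometric space $X$, let $X^{[k]}=X\times\{1,\dots,k\}$, with the pseudometric pulled back from $X$. For commensurable real diagrams, put
\[
d_\infty(\M,\Nn)=\max\{|a|:a\in A(\M,\Nn)\}.
\]
By Proposition~\ref{prop:flags}, $d_\infty\le\dstr\le2d_\infty$.

A correspondence $R\subseteq X\times Y$ is a relation that projects onto both factors. It carries two pseudometrics, pulled back from $X$ and from $Y$. The largest absolute difference between them is $\dis R$, and $2d_{\mathrm{GH}}(X,Y)=\min_R\dis R$. Let $f_R,g_R$ be the two resulting Vietoris--Rips filtrations of $R^{[\rho+2]}$.

\begin{theorem}\label{thm:gh}
Let $\rho\ge1$, and let $X,Y$ be finite metric spaces.
\begin{enumerate}
\item[(a)] The degree-$\rho$ Grassmannian persistence diagram of the Vietoris--Rips filtration of $X^{[\rho+2]}$ determines the metric of $X$.
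\item[(b)] Every correspondence $R$ satisfies $d_\infty(\Gamma_\rho^{f_R},\Gamma_\rho^{g_R})=\dis R$. Consequently,
\[
2\,d_{\mathrm{GH}}(X,Y)=\min_R\,d_\infty(\Gamma_\rho^{f_R},\Gamma_\rho^{g_R}).
\]
\end{enumerate}
\end{theorem}

As in \cite{GMW}, the reconstruction uses the basis of simplices of the chain space.

\begin{proof}
Let $f$ be the Vietoris--Rips filtration of $S^{[\rho+2]}$, where $S$ is any finite pseudometric space. A $\rho$-simplex $\sigma$ has only $\rho+1$ vertices, so it omits some copy $v$ of one of them. The simplex $\sigma\cup\{v\}$ has the same diameter as $\sigma$, and its boundary is a cycle containing $\sigma$. Hence $\hat f=f$ on $\rho$-simplices. For $x\ne x'$, the distance $d(x,x')$ is therefore the value of $\hat f$ on a simplex made of $\rho$ copies of $x$ and one copy of $x'$. This proves (a). With $S=R$, it also shows that $\dis R\le\|\hat f_R-\hat g_R\|_\infty$.

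Minima and maxima are $1$-Lipschitz for the supremum norm. Definition~\ref{def:tree}, formula \eqref{eq:minmax} and the definition of diameter therefore give, in turn,
\[
\|\hat f_R-\hat g_R\|_\infty\le d_\infty(\Gamma_\rho^{f_R},\Gamma_\rho^{g_R})\le\|f_R-g_R\|_\infty\le\dis R.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

In positive degrees, Theorems~\ref{thm:optimal} and~\ref{thm:blind} show that the diagonal is what allows a stable distance to see more than the barcode. Theorem~\ref{thm:optimal} holds for each fixed complex, whereas the proof of Theorem~\ref{thm:blind} enlarges the complex. We have not determined the largest stable distance between the off-diagonal diagrams of one fixed complex. We also do not know whether the constant $3$ in Corollary~\ref{cor:compare} is optimal for posets that are not real.

The formula in Theorem~\ref{thm:gh} still minimizes over correspondences, so it does not by itself make $d_{\mathrm{GH}}$ easier to compute. It would be useful to extract from these diagrams computable lower bounds that improve on those of \cite{MZ}.

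\appendix

\section{Details from Section~\ref{sec:blind}}\label{app:ext}

In this appendix, $f$ is a filtration of $K$ and $g$ is a filtration of $K'$.

\begin{proof}[Proof of Lemma~\ref{lem:common}]
Suppose first that $\rho=0$, and let $\psi$ be an isomorphism of merge forests. Start with $K\sqcup K'$. For vertices $x\in K$ and $y\in K'$, add the edge $xy$ at the first time, if there is one, at which both are present and $\psi$ matches their components. By naturality, each component at time $t$ contains exactly one component $C$ of $K_t$ and one component $\psi_t(C)$ of $K_t'$. This is a common extension.

Now let $\rho\ge1$, and put $A_t=K_t\sqcup K_t'$. Let $A_t^+$ be the union of $A_t$ with the cone over its $(\rho-1)$-skeleton, using one new apex that enters at time $0$. The cone is contractible, so
\[
H_\rho(A_t^+)\cong C_\rho(A_t)/B_\rho(A_t),
\]
naturally in $t$. The map from $H_\rho(A_t)$ is induced by the inclusion of cycles into chains.

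The $\rho$-skeleton of $A_t^+$ is homotopy equivalent to a wedge of $\rho$-spheres, one for each $\rho$-simplex of $A_t$. Hence the class of any integral chain $r\in C_\rho(A_t)$ is represented by a map $S^\rho\to A_t^+$. We can \emph{kill $r$ at time $t$} by attaching a $(\rho+1)$-cell along this map. From time $t$ on, this replaces $H_\rho$ by its quotient by the class of $r$. By simplicial approximation and the simplicial mapping cone \cite[Section 2.C]{Hat}, the attachment can be made simplicially, without subdividing the existing complex. We kill two families of chains.

First, order the $\rho$-simplices of $K\sqcup K'$ by entry time. Select each simplex whose boundary is not in the span of the boundaries of the earlier ones, and kill it at its entry time. The selected simplices of $A_t$ span a complement of $Z_\rho(A_t)$ in $C_\rho(A_t)$. After this step, the degree-$\rho$ homology is therefore $H_\rho(K_t)\oplus H_\rho(K_t')$.

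Second, let $\{(b_i,d_i)\}$ be the common barcode, which is the same over $\mathbb Q$ as over $\R$. An interval decomposition over $\mathbb Q$ gives integral cycles $z_i\in Z_\rho(K_{b_i})$ such that $z_i$ is a real boundary from time $d_i$ on, and the classes with $b_i\le t<d_i$ form a basis of $H_\rho(K_t)$. Choose $z_i'$ in the same way for $g$, and kill $z_i-z_i'$ at time $b_i$. The homology at time $t$ becomes
\[
\bigl(H_\rho(K_t)\oplus H_\rho(K_t')\bigr)\big/\spn\{[z_i]-[z_i']:b_i\le t<d_i\}.
\]
Each of the two summands maps isomorphically onto this quotient.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
For $\rho\ge1$, take a bottleneck matching of cost at most $\varepsilon$, and pair each unmatched bar with its nearest diagonal point. Use one disjoint $(\rho+1)$-simplex for each pair. A segment $(b,d)$ is realized by letting the proper faces enter at $b$ and the top face at $d$. The top face is omitted if $d=\infty$. The two members of each pair define $f'$ and $g'$.

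For $\rho=0$, take an interleaving $a_t:\pi_0(K_t)\to\pi_0(K'_{t+\varepsilon})$ and $a_t':\pi_0(K'_t)\to\pi_0(K_{t+\varepsilon})$. We build a graph on the disjoint union of the two vertex sets. Write $[x]_t$ for the component of $x$ in $K_t$, and $[y]'_t$ for that of $y$ in $K'_t$. For vertices $x\in K$ and $y\in K'$, set
\begin{align*}
f'(x)&=f(x),&f'(y)&=g(y)+\varepsilon,&[y]_t&=a'_{t-\varepsilon}[y]'_{t-\varepsilon},\\
g'(y)&=g(y),&g'(x)&=f(x)+\varepsilon,&[x]'_t&=a_{t-\varepsilon}[x]_{t-\varepsilon}.
\end{align*}
For distinct vertices $v,w$, let $f'(vw)$ be the first time at which $[v]_t$ and $[w]_t$ are defined and equal. Define $g'(vw)$ in the same way, using $[\,\cdot\,]'_t$. The interleaving identities give $a_t[v]_t=[v]'_{t+\varepsilon}$ for $t\ge f'(v)$. Hence $g'(vw)\le f'(vw)+\varepsilon$, and the symmetric inequality also holds. Omit the edges on which both functions are infinite. The maps $v\mapsto[v]_t$ and $v\mapsto[v]_t'$ then induce the required isomorphisms of merge forests.
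\end{proof}

\section{Recovering the Merge Forest from the Off-Diagonal Part}\label{app:merge}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
We regard $0$-chains as functions on vertices, and proceed in three steps.

\medskip\noindent\emph{Step 1: the subspaces.} Let $b<d<\infty$. For a component $C$ of $K_d$, let $C_b$ be the vertex set of $C\cap K_b$. Partition $C_b$ into \emph{blocks} by the equivalence relation generated by two rules: vertices in the same component of $K_{d^-}$ are equivalent, and vertices that both lie in $K_{b^-}$ are equivalent.

The space $\ZB(b,d)$ consists of the functions on the vertices of $K_b$ that sum to zero on each $C_b$. Orthogonality to $\ZB(b,d^-)$ and $\ZB(b^-,d)$ means constancy on blocks. Thus $\Gamma_0^f(b,d)$ consists of the functions with both properties. Also, $\Gamma_0^f(b,\infty)$ contains the indicator function of $C_b$ for every component $C$ of $K$ that is disjoint from $K_{b^-}$.

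\medskip\noindent\emph{Step 2: the leaves.} A \emph{leaf born at $b$} is the vertex set of a component of $K_b$ that is disjoint from $K_{b^-}$. Every component of every $K_t$ contains a leaf born at the earliest entry time of its vertices.

Let $Y_b=\sum_{d>b}\Gamma_0^f(b,d)$. Its elements are supported on $K_b$ and are constant on the components of $K_b$, since they are orthogonal to $B_0(K_b)$. Partition the union of their supports into \emph{classes}, by grouping the vertices on which all elements of $Y_b$ agree. We claim that the leaves born at $b$ are exactly the classes that contain no earlier leaf. This recovers all leaves by induction on $b$.

Let $A$ be a leaf born at $b$. Let $d>b$ be the first time at which the component $C$ containing $A$ also contains a vertex of $K_b$ outside $A$. If there is no such time, the indicator function of $A$ lies in $\Gamma_0^f(b,\infty)$. Otherwise $A$ is a proper block of $C_b$. Then $\Gamma_0^f(b,d)$ contains a function equal to $1$ on $A$, to a negative constant on $C_b\setminus A$, and to $0$ elsewhere. In both cases, some element of $Y_b$ is positive exactly on $A$. So $A$ is a class, and it contains no earlier leaf. Any other class contains the vertices of a component of $K_b$ that meets $K_{b^-}$, and hence contains an earlier leaf. This proves the claim.

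\medskip\noindent\emph{Step 3: the mergers.} For $b<d<\infty$, consider the matrix of the orthogonal projection onto $\Gamma_0^f(b,d)$. By Step 1, its $(v,w)$ entry is
\begin{itemize}
\item $1/|P|-1/|C_b|\ge0$, if $v,w$ lie in the same block $P\subseteq C_b$;
\item $-1/|C_b|$, if they lie in different blocks of the same $C_b$;
\item $0$ otherwise.
\end{itemize}
Say that two leaves are \emph{linked at $d$} if, for some $b<d$, this entry is negative for a vertex of each. Linked leaves lie in the same component of $K_d$.

Conversely, suppose that distinct components $C',C''$ of $K_{d^-}$ lie in one component of $K_d$. Choose earliest leaves $A'\subseteq C'$ and $A''\subseteq C''$, and assume that $A''$ is born at a time $b$ no earlier than $A'$. Then $C''$ is disjoint from $K_{b^-}$, so its vertices in $K_b$ form a block. This block contains $A''$ and is disjoint from $A'$. Hence $A'$ and $A''$ are linked at $d$.

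By induction over the entry times, two leaves born by time $t$ lie in the same component of $K_t$ exactly when a chain of links at times at most $t$ joins them. Since every component contains a leaf, this recovers the sets $\pi_0(K_t)$ and the maps between them.
\end{proof}

\end{document}
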